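\documentclass[reqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\dG}{d_{\mathcal G}}
\newcommand{\dd}{\,\mathrm d}

\title{Posterior contraction for nonlinear PDE parameter identification via H\"older's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fan and Jin on posterior contraction in nonlinear inverse problems, for a rescaled Gaussian prior and a ground truth outside its reproducing kernel Hilbert space. We obtain all of their exponents, with the same exponential bound on the posterior mass. H\"older's inequality reduces the theorem to a prior mass bound at the truth and at typical prior draws, and one elementary small ball estimate supplies both. No tests, covering numbers, Gaussian isoperimetry or Gaussian correlation inequality are used. The argument also gives their rates for variational posteriors and randomly truncated priors. We prove their bound for the parameter under the restriction to a fixed ball that they describe, and show that it fails without such a restriction.
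\end{abstract}

\section{Introduction}

In PDE parameter identification, one recovers a function $F$ from noisy point values of a solution $\cG(F)$ that depends nonlinearly on $F$. For Gaussian priors, the frequentist theory of the Bayesian solution was developed in \cite{MNP,GiN,Nickl}. One first shows that the posterior concentrates near the truth $F_0$ in the distance $\|\cG(F)-\cG(F_0)\|_{L^2}$, and then applies a stability estimate. The basic result \cite[Theorem 2.2.2]{Nickl} requires $F_0$ to lie in the reproducing kernel Hilbert space (RKHS) of the prior. Fan and Jin \cite[Theorem 3.1]{FJ} obtained polynomial rates when $F_0$ is only as regular as a draw from the prior.

Their proof follows the testing approach of \cite{GGV,vVZ}. It invokes a general contraction theorem, which rests on Hellinger tests and a covering argument. The hypotheses of that theorem are checked with entropy bounds for Sobolev balls, the Li--Linde small ball theorem, Borell's isoperimetric inequality and the Gaussian correlation inequality. Other recent work on nonlinear inverse problems also goes through the general theory of \cite{Nickl} or constructs tests; see, e.g., \cite{PSZ,SS}.

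In this work we give a proof that uses none of these tools. Let $p_F$ be the density of the data, $p_0=p_{F_0}$, and $\bar p=\int p_F\dd\Pi(F)$. The expected posterior density at $F$, relative to the prior $\Pi$, is $\int p_0p_F/\bar p$. It is symmetric in $F_0$ and $F$, and H\"older's inequality gives
\begin{equation}\label{eq:key}
\int\frac{p_0\,p_F}{\bar p}\le\Big(\int\sqrt{p_0\,p_F}\Big)^{1/2}\Big(\int\frac{p_0^3}{\bar p^{\,2}}\Big)^{1/4}\Big(\int\frac{p_F^3}{\bar p^{\,2}}\Big)^{1/4}.
\end{equation}
The first factor is exponentially small when $F$ is far from $F_0$. The other two are controlled by the prior mass near $F_0$ and near $F$. The prior mass estimate, which every proof needs at the truth, is thus simply used a second time, at a typical draw.

Several earlier ideas are close to this one. For fractional posteriors, prior mass at the truth is enough \cite{WH,Zhang,BPY}. For the ordinary posterior, tests can be replaced by the summability of square roots of prior masses over a cover \cite{Walker,WLP}. Comparing the true law with a local prior mixture, and discarding sets of very small prior mass, go back to Barron \cite{Barron} and are developed by Kleijn \cite{Kleijn}. Birg\'e \cite{Birge} combines the prior mass of small balls with metric conditions. The symmetry between a signal and a posterior draw is used, together with covering numbers, in \cite{JKDP}. A different approach, for exponential families, is based on Wasserstein dynamics \cite{DFG}. We are not aware of an earlier use of \eqref{eq:key}. The approximation of $F_0$ by truncation is taken from \cite{FJ,vVZ}.

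Section \ref{sec:setting} describes the model, and Section \ref{sec:main} states the results. The main theorem is proved in Sections \ref{sec:prelim} and \ref{sec:proof}, and the two companion theorems in the rest of Section \ref{sec:proofs}. Appendix \ref{app} shows why the bound for the parameter needs a restriction.

\section{Statistical setting}\label{sec:setting}

\subsection{Statistical model}
Let $\cO\subset\mathbb R^d$ be a bounded smooth domain with uniform distribution $\mu$, and let $\sigma>0$. The data $D_N=(Y_i,X_i)_{i=1}^N$ are
\[
Y_i=\cG(F)(X_i)+\sigma\varepsilon_i,\qquad X_i\sim\mu,\quad\varepsilon_i\sim N(0,1),
\]
with all $X_i$ and $\varepsilon_i$ independent. Any link function is absorbed into $\cG$. We write $p_F$ for the density of the whole sample with respect to $(\mathrm dy\otimes\mu)^{\otimes N}$, and unmarked integrals are taken against this measure. The symbols $p_0$, $P_0$ and $E_0$ refer to the truth $F_0$. We set
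\[
\dG(F,F')=\|\cG(F)-\cG(F')\|_{L^2(\cO)}.
\]

\subsection{Parameter spaces, priors and posteriors}
As in \cite[Sections 2.2 and 4.2]{FJ}, fix $k\ge0$ and $0\le\beta<\alpha-\frac d2$, and let
\[
\cR=H^\beta(\cO),\qquad V=(H^k(\cO))^*,\qquad s=\frac{\alpha+k}{d}>\frac12 .
\]
The closed ball of radius $M$ in $\cR$ is denoted by $B_\cR(M)$. The base prior $\Pi'$ is a centred Gaussian measure on $\cR$ whose RKHS $\cH$ is $H^\alpha(\cO)$ with an equivalent norm, e.g., the Whittle--Mat\'ern prior. For $h>0$, the rescaled prior $\Pi_N$ is the law of $N^{-h}Z$ with $Z\sim\Pi'$. We write $\Pi_{N,M}$ for $\Pi_N$ conditioned on $B_\cR(M)$.

For any prior $\Pi$ on $\cR$ and any Borel set $B$, let $\bar p_B=\int_Bp_F\dd\Pi(F)$ and $\bar p=\bar p_\cR$. Then $\int\bar p_B=\Pi(B)$, and the posterior is $\Pi(B\mid D_N)=\bar p_B/\bar p$.

\section{Main results and discussions}\label{sec:main}

We fix $F_0\in\cR$ and use the two conditions of \cite{FJ}.

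\begin{condition}\label{c:reg}
There are $U,c_L>0$ and $l\ge0$ such that, for all $M>1$ and $F,F'\in B_\cR(M)$,
\[
\|\cG(F)\|_{C(\overline\cO)}\le U\quad\text{and}\quad\dG(F,F')\le c_LM^l\|F-F'\|_V .
\]
\end{condition}

\begin{condition}\label{c:stab}
There is $\eta>0$ such that, for each $M>1$ and some $c_{\rm s}>0$ and $q\ge0$,
\[
\|F-F_0\|_{L^2(\cO)}\le c_{\rm s}M^q\,\dG(F,F_0)^\eta,\qquad F\in B_\cR(M).
\]
\end{condition}

\subsection{Contraction rates for the rescaled Gaussian prior}
We call a pair $b<0<h$ \emph{admissible} if $\rho:=b+\frac12-h$ satisfies
\begin{equation}\label{eq:adm}
(\beta+k)\rho\ge(\alpha-\beta)|b|\quad\text{and}\quad(l+1)\rho\le b+s(1+2b).
\end{equation}
This forces $\rho>0$. It covers every solution of the system (P1)--(P5) in \cite{FJ}, which has an extra unknown $\zeta>0$. Indeed, (P4) is the definition of $\rho$, and (P5) is the second inequality. Conditions (P1) and (P2) read $|b|<\zeta(\beta+k)/d$ and $\zeta(\alpha-\beta)/d\le\rho$, and so give the first inequality in strict form. Condition (P3) is not needed.

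As in \cite[Proposition A.1]{FJ}, $h$ is chosen together with $b$. If $\beta+k>0$, as (P1) requires, take $\rho=(\alpha-\beta)|b|/(\beta+k)$. Solving $h>0$ and the second inequality for $|b|$ shows that the resulting pair is admissible whenever
\[
0<|b|<\min\Big\{\frac{\beta+k}{2(\alpha+k)},\ \frac{\alpha+k}{d+2(\alpha+k)+(l+1)d\frac{\alpha-\beta}{\beta+k}}\Big\}.
\]
This is the full range of exponents in \cite{FJ}.

\begin{theorem}\label{thm:main}
Let Condition \ref{c:reg} hold, let $(b,h)$ be admissible, and set $\delta_N=N^b$. Fix $r>0$.
\begin{itemize}
\item[{\rm(i)}] For $m$ large enough, as $N\to\infty$,
\[
P_0\Big(\Pi_N\big(\dG(F,F_0)\le m\delta_N,\ \|F\|_\cR\le mN^\rho\mid D_N\big)\le1-e^{-rN\delta_N^2}\Big)\to0 .
\]
\item[{\rm(ii)}] If Condition \ref{c:stab} also holds and $M>\max(1,\|F_0\|_\cR)$, then for $m$ large enough,
\begin{align}
P_0\Big(\Pi_N\big(F\in B_\cR(M),\ \|F-F_0\|_{L^2(\cO)}>(m\delta_N)^\eta\mid D_N\big)\ge e^{-rN\delta_N^2}\Big)&\to0,\label{eq:par1}\\
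P_0\Big(\Pi_{N,M}\big(F\in B_\cR(M),\ \|F-F_0\|_{L^2(\cO)}\le(m\delta_N)^\eta\mid D_N\big)\le1-e^{-rN\delta_N^2}\Big)&\to0.\label{eq:par2}
\end{align}
\end{itemize}
\end{theorem}

Part (i) contains the first assertion of \cite[Theorem 3.1]{FJ}. Their second assertion is printed as \eqref{eq:par2} with $\Pi_N$ in place of $\Pi_{N,M}$. They explain in \cite[Section 3.1.3 and Remark 4.3]{FJ} that this rate is obtained by restricting or conditioning to a fixed ball, and \eqref{eq:par1} and \eqref{eq:par2} are these two versions. Read literally, with $M$ fixed and no conditioning, the printed assertion is false; see Proposition \ref{prop:false}. If $c_{\rm s}$ and $q$ do not depend on $M$, then (i) and Condition \ref{c:stab} on $B_\cR(mN^\rho)$ also give the unrestricted rate $N^{\rho q}\delta_N^\eta$ under $\Pi_N$.

\subsection{Contraction rates for variational Bayes and randomly truncated priors}
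The method also yields the rates in \cite[Theorems 3.2 and 3.3]{FJ}. Let $\widehat\nu$ minimize $D_{\rm KL}(\nu\,\|\,\Pi_N(\cdot\mid D_N))$ over a family $\mathcal Q$, and let
\[
\gamma_N^2=N^{-1}\inf_{\nu\in\mathcal Q}E_0D_{\rm KL}\big(\nu\,\|\,\Pi_N(\cdot\mid D_N)\big).
\]
The next result assumes $\alpha+k\ge dl/2$, while \cite{FJ} assumes $\alpha+k\ge d(l+1)/2$.

\begin{theorem}\label{thm:vb}
In the setting of Theorem \ref{thm:main}, let $\alpha+k\ge dl/2$ and $M_N\to\infty$. Then
\[
E_0\,\widehat\nu\big(\dG(F,F_0)^2>M_N(\delta_N^2+\gamma_N^2)\big)\to0 .
\]
Under Condition \ref{c:stab}, also $E_0\,\widehat\nu\big(F\in B_\cR(M),\ \|F-F_0\|^2_{L^2(\cO)}>M_N(\delta_N^2+\gamma_N^2)^\eta\big)\to0$ for each $M>1$.
\end{theorem}

For the randomly truncated prior of \cite{GiN,FJ}, let $\mathcal K\subset\cO$ be compact, and let $\chi\in C_c^\infty(\cO)$ equal one near $\mathcal K$. Let $(\Psi_{\ell i})$ be a sufficiently regular Daubechies basis of $L^2(\mathbb R^d)$. Define
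\[
\Lambda_j\xi=\chi\sum_{\ell\le j}\sum_i2^{-\ell\beta}\xi_{\ell i}\Psi_{\ell i},\qquad\xi\in\mathbb R^{n_j},
\]
where only the $n_j\le C2^{jd}$ wavelets whose support meets $\mathcal K$ are kept. Let $\Pi$ be the law of $\Lambda_J\xi$, where the $\xi_{\ell i}$ are independent standard normal variables. The level $J$ is independent of them and satisfies, for some $c_1,c_2>0$ and all large $j$,
\[
P(J>j)\le e^{-c_12^{jd}\log2^{jd}}\quad\text{and}\quad P(J=j)\ge e^{-c_22^{jd}\log2^{jd}}.
\]

\begin{theorem}\label{thm:rt}
Let Condition \ref{c:reg} hold, let $F_0$ be supported in $\mathcal K$, and set $\delta_N=N^{-\frac{\beta+k}{2\beta+2k+d}}\sqrt{\log N}$. For each $r>0$ there is $m$ such that
\[
P_0\Big(\Pi\big(\dG(F,F_0)\le m\delta_N\mid D_N\big)\le1-e^{-rN\delta_N^2}\Big)\to0 .
\]
Under Condition \ref{c:stab}, \eqref{eq:par1} holds with $\Pi$ in place of $\Pi_N$.
\end{theorem}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:vb} and \ref{thm:rt}}\label{sec:proofs}

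Below, $C$ denotes a constant that may change from line to line. It never depends on $N$ or on the auxiliary parameters $J$, $T$ and $t$.

\subsection{Preliminary results}\label{sec:prelim}

We begin with the likelihood. Let $\Delta=\cG(F)-\cG(F')$. Integrating out the Gaussian noise gives
\[
\int p_F^\theta\,p_{F'}^{1-\theta}=\Big(\int_\cO e^{\lambda\Delta^2}\dd\mu\Big)^N,\qquad\lambda=\frac{\theta(\theta-1)}{2\sigma^2}.
\]
Since $\Delta^2\le4U^2$, convexity gives $e^{\lambda\Delta^2}\le1+(e^{4\lambda U^2}-1)\Delta^2/(4U^2)$. Taking $\theta=\frac12$ and $\theta=3$, we find $a,c>0$, depending only on $U$, $\sigma$ and $|\cO|$, such that
\begin{equation}\label{eq:renyi}
\int\sqrt{p_F\,p_{F'}}\le e^{-cN\dG(F,F')^2}\quad\text{and}\quad\int p_F^3\,p_{F'}^{-2}\le e^{aN\dG(F,F')^2}.
\end{equation}
Set $A=a+2$.

\begin{definition}
Given a prior $\Pi$, a point $F\in\cR$ is \emph{$\omega$-charged} (by the Borel set $B$) if $\Pi(B)\ge e^{-\omega}$ and $N\dG(F,F')^2\le\omega$ for all $F'\in B$.
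\end{definition}

\begin{proposition}\label{prop:holder}
Let $\Pi$ be any prior on $\cR$. Suppose that $F_0$ is $\omega_0$-charged and that every point of a Borel set $S$ is $\omega$-charged. Then, for all $x>0$,
\begin{align}
E_0\Pi(S^c\mid D_N)&\le e^{A\omega_0/3}\,\Pi(S^c)^{2/3},\label{eq:out}\\
E_0\Pi\big(F\in S,\ N\dG(F,F_0)^2>x\mid D_N\big)&\le e^{A(\omega_0+\omega)/4-cx/2}.\label{eq:in}
\end{align}
\end{proposition}

\begin{proof}
Let $F$ be $\omega$-charged by $B$. Jensen's inequality gives $\bar p_B^{\,-2}\le\Pi(B)^{-3}\int_Bp_{F'}^{-2}\dd\Pi(F')$. Hence, by \eqref{eq:renyi},
\begin{equation}\label{eq:third}
\int\frac{p_F^3}{\bar p^{\,2}}\le\int\frac{p_F^3}{\bar p_B^{\,2}}\le\Pi(B)^{-2}e^{a\omega}\le e^{A\omega}.
\end{equation}
The same holds for $F_0$ with $\omega_0$. Since $\bar p_{S^c}/\bar p\le1$, H\"older's inequality gives
\[
E_0\Pi(S^c\mid D_N)\le\int p_0\Big(\frac{\bar p_{S^c}}{\bar p}\Big)^{2/3}\le\Big(\int\frac{p_0^3}{\bar p^{\,2}}\Big)^{1/3}\Pi(S^c)^{2/3},
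\]
which proves \eqref{eq:out}. By Fubini's theorem, the left side of \eqref{eq:in} is the $\Pi$-integral of $\int p_0p_F/\bar p$ over the indicated set of $F$. Now
\[
\frac{p_0\,p_F}{\bar p}=\big(\sqrt{p_0\,p_F}\big)^{1/2}\Big(\frac{p_0^3}{\bar p^{\,2}}\Big)^{1/4}\Big(\frac{p_F^3}{\bar p^{\,2}}\Big)^{1/4},
\]
so H\"older's inequality with exponents $2,4,4$ gives \eqref{eq:key}. Inserting \eqref{eq:renyi} and \eqref{eq:third} proves \eqref{eq:in}.
\end{proof}

Next we recall the spectral description of Sobolev norms. There is an orthonormal basis $(\phi_j)$ of $L^2(\cO)$ such that, for $u\in\{\alpha,\beta,k\}$,
\begin{equation}\label{eq:spec}
\|F\|_{H^u(\cO)}^2\asymp\sum_jj^{2u/d}(F,\phi_j)^2\quad\text{and}\quad\|F\|_V^2\asymp\sum_jj^{-2k/d}(F,\phi_j)^2 .
\end{equation}
Indeed, for an integer $v>\max(\alpha,k)$, the embedding $H^v(\cO)\to L^2(\cO)$ has singular values of order $j^{-v/d}$ \cite[Section 3.3.4]{ET}. Its singular basis satisfies \eqref{eq:spec} by interpolation \cite[Chapter 1]{LM} and duality.

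We use two consequences. First, for $T\ge1$, the truncations $F_T=\sum_{j\le T^d}(F_0,\phi_j)\phi_j$ satisfy
\begin{equation}\label{eq:approx}
\|F_T\|_\cH\le CT^{\alpha-\beta},\qquad\|F_T-F_0\|_V\le CT^{-\beta-k},\qquad F_T\to F_0\ \text{in }\cR\ \text{as }T\to\infty .
\end{equation}
Second, by the min--max principle, the singular values of the embedding $\cH\to V$ are at most $Cj^{-s}$. So $\cH$ has an orthonormal basis $(e_j)$ that is orthogonal in $V$ and satisfies $\|e_j\|_V\le Cj^{-s}$.

We also use three textbook facts on Gaussian measures \cite[Sections 2.1 and 2.6]{GN}.
\begin{itemize}
\item For independent standard normal $\xi_j$, the series $Z=\sum_j\xi_je_j$ converges a.s.\ in $\cR$ and has law $\Pi'$.
\item (Fernique) $Ee^{\epsilon\|Z\|_\cR^2}<\infty$ for some $\epsilon>0$.
\item (Cameron--Martin) $\Pi'(g+K)\ge e^{-\|g\|_\cH^2/2}\,\Pi'(K)$ for $g\in\cH$ and symmetric Borel sets $K$.
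\end{itemize}
In the next lemma, part (a) uses a change of variance that is familiar for Gaussian sequence priors \cite[Chapter 11]{GvV}. Part (b) is an explicit form of the decomposition that \cite{vVZ} obtains from Borell's inequality.

\begin{lemma}\label{lem:gauss}
There is $C_1$ such that the following hold for every integer $J\ge1$.
\begin{itemize}
\item[{\rm(a)}] The set $K_J=\{F:\|F\|_V\le C_1J^{1/2-s},\ \|F\|_\cR\le C_1\}$ satisfies
\[
\Pi'(g+K_J)\ge\tfrac12\exp\big(-sJ-\tfrac12\|g\|_\cH^2\big),\qquad g\in\cH .
\]
\item[{\rm(b)}] There is a Borel set $S_J\subset B_\cR(C_1\sqrt J)$ with $\Pi'(S_J^c)\le e^{-J}$ such that each $F\in S_J$ admits $g\in\cH$ with $\|g\|_\cH\le C_1\sqrt J$ and $\|F-g\|_V\le C_1J^{1/2-s}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w_j=\min\{1,(J/j)^{2s}\}$. Since $s>\frac12$, we have $\sum_jw_j\le CJ$.

(a) Let $a_j=\min\{1,(j/J)^s\}$ and $\widetilde Z=\sum_ja_j\xi_je_j$. Then
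\[
E\|\widetilde Z\|_V^2\le CJ^{-2s}\sum_jw_j\le CJ^{1-2s}.
\]
Also $E\|\widetilde Z\|_\cR\le E\|Z\|_\cR$, because the left side is a convex function of $(a_1,\dots,a_J)\in[-1,1]^J$ that equals $E\|Z\|_\cR$ at the vertices. By Markov's inequality, $P(\widetilde Z\in K_J)\ge\frac12$ for $C_1$ large. The $N(0,a_j^2)$ density is at most $a_j^{-1}$ times the $N(0,1)$ density, so
\[
\tfrac12\le P(\widetilde Z\in K_J)\le\Pi'(K_J)\prod_{j\le J}a_j^{-1}=\Pi'(K_J)\,(J^J/J!)^s\le\Pi'(K_J)\,e^{sJ}.
\]
The Cameron--Martin inequality now gives (a).

(b) Let $\pi_J$ be the $V$-orthogonal projection onto ${\rm span}(e_1,\dots,e_J)$, and set
\[
Q(F)=\|\pi_JF\|_\cH^2+J^{2s}\|F-\pi_JF\|_V^2 .
\]
Then $Q(Z)\le C\sum_jw_j\xi_j^2$, and
\[
E\exp\Big(\tfrac14\sum_jw_j\xi_j^2\Big)=\prod_j(1-w_j/2)^{-1/2}\le\exp\Big(\tfrac12\sum_jw_j\Big)\le e^{CJ}.
\]
By this bound, Fernique's theorem and Markov's inequality, the set $S_J=\{F:Q(F)\le C_1^2J,\ \|F\|_\cR^2\le C_1^2J\}$ satisfies $\Pi'(S_J^c)\le e^{-J}$ for $C_1$ large. Take $g=\pi_JF$.
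\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Write $\tau=N^{-h}$, $R=N^\rho\ge1$ and $n=N\delta_N^2$. Then $\tau\sqrt n=R$, so $1\le n\to\infty$. The two inequalities in \eqref{eq:adm} say that
\begin{equation}\label{eq:adm2}
R^{-\frac{\beta+k}{\alpha-\beta}}\le\delta_N\quad\text{and}\quad R^{l+1}n^{-s}\le\delta_N .
\end{equation}

\noindent\underline{Step 1: the truth.} Take $T=R^{1/(\alpha-\beta)}$ and $B_0=F_T+\tau K_{\lceil n\rceil}$. By \eqref{eq:approx}, $\|F_T/\tau\|_\cH^2\le Cn$, so Lemma \ref{lem:gauss}(a) gives $\Pi_N(B_0)\ge e^{-Cn}$. By \eqref{eq:approx} and \eqref{eq:adm2}, every $F\in B_0$ satisfies
\[
\|F\|_\cR\le C\quad\text{and}\quad\|F-F_0\|_V\le C\big(T^{-\beta-k}+Rn^{-s}\big)\le C\delta_N .
\]
By Condition \ref{c:reg}, $F_0$ is therefore $C_0n$-charged by $B_0$, for a constant $C_0$.

\medskip
\noindent\underline{Step 2: typical draws.} Let $t\ge1$, $J=\lceil tn\rceil$ and $S=\tau S_J$, so that $\Pi_N(S^c)\le e^{-tn}$. Given $F\in S$, let $g$ be the element that Lemma \ref{lem:gauss}(b) assigns to $F/\tau$, and set $B=\tau(g+K_J)$. Lemma \ref{lem:gauss}(a) gives $\Pi_N(B)\ge e^{-Ctn}$. For $F'\in B$,
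\[
\|F\|_\cR,\ \|F'\|_\cR\le C\sqrt t\,R\quad\text{and}\quad\|F-F'\|_V\le Ct^{1/2-s}Rn^{-s}.
\]
By Condition \ref{c:reg} and \eqref{eq:adm2}, $\dG(F,F')\le Ct^{(l+1)/2-s}\delta_N$. Hence every point of $S$ is $Ct^\kappa n$-charged, where $\kappa=\max\{1,l+1-2s\}$.

\medskip
\noindent\underline{Step 3: conclusion.} Apply Proposition \ref{prop:holder} with $x=Lt^\kappa n$. The bound \eqref{eq:out} is at most $e^{-tn/2}$ when $t\ge t_0:=\max\{1,2AC_0\}$. The bound \eqref{eq:in} is at most $e^{-tn/2}$ when the constant $L$ is large. Since $S\subset B_\cR(C\sqrt tR)$, we obtain, for all $N$ and all $t\ge t_0$,
\begin{equation}\label{eq:tail}
E_0\Pi_N\big(\dG(F,F_0)^2>Lt^\kappa\delta_N^2\ \text{ or }\ \|F\|_\cR^2>LtR^2\mid D_N\big)\le2e^{-tn/2}.
\end{equation}
Take $t=\max\{t_0,2r+2\}$ and $m\ge\sqrt{Lt^\kappa}$. By Markov's inequality, the probability in (i) is at most $2e^{-n}$. This proves (i).

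\medskip
\noindent\underline{Step 4: the parameter.} Part (i) and Condition \ref{c:stab} give \eqref{eq:par1}, after multiplying $m$ by $(c_{\rm s}M^q)^{1/\eta}$. For \eqref{eq:par2}, suppose that $F_0$ is $\omega$-charged by a set $B$. By H\"older's inequality and \eqref{eq:third},
\[
E_0\big[\Pi_N(B\mid D_N)^{-2/3}\big]=\int\Big(\frac{p_0^3}{\bar p_B^{\,2}}\Big)^{1/3}\bar p^{\,2/3}\le e^{A\omega/3},
\]
and Markov's inequality yields
\begin{equation}\label{eq:lower}
P_0\big(\Pi_N(B\mid D_N)\le e^{-A\omega}\big)\le e^{-A\omega/3}.
\end{equation}
For large $N$ we have $B_0\subset B_\cR(M)$, because $F_T\to F_0$ in $\cR$ and $\tau\to0$. Hence $\Pi_N(B_\cR(M)\mid D_N)>e^{-AC_0n}$ with probability tending to one. The posterior under $\Pi_{N,M}$ is $\Pi_N(\cdot\mid D_N)$ conditioned on $B_\cR(M)$. So \eqref{eq:par2} follows from \eqref{eq:par1} with $r+AC_0$ in place of $r$. \qed

\begin{remark}
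The inner product of $\cR$ was not used. The proof applies to any separable Banach space $\cR\hookrightarrow L^2(\cO)$ that carries $\Pi'$, provided that $F_0$ has approximants as in \eqref{eq:approx}. If these are only bounded in $\cR$, the one change is that $M$ must be large in \eqref{eq:par2}.
\end{remark}

\begin{remark}
If all points of $S$ are $\omega$-charged, then any subset of $S$ with mutual distances above $2\sqrt{\omega/N}$ has at most $e^\omega$ points. Thus Proposition \ref{prop:holder} does not weaken the usual entropy condition. Its advantages are the direct proof, and a hypothesis that is checked by the same estimate as the prior mass condition.
\end{remark}

\subsection{Proof of Theorem \ref{thm:vb}}
We use the Donsker--Varadhan inequality, as in \cite{ZG,RS}: for a Borel set $\Gamma$ and $\lambda>0$,
\[
\lambda\,\widehat\nu(\Gamma)\le D_{\rm KL}\big(\widehat\nu\,\|\,\Pi_N(\cdot\mid D_N)\big)+\log\big(1+e^\lambda\,\Pi_N(\Gamma\mid D_N)\big).
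\]
The first term on the right has expectation at most $N\gamma_N^2$, which we may assume finite. The hypothesis $\alpha+k\ge dl/2$ means that $\kappa=1$. Choose $t$ with $Lt\delta_N^2=M_N(\delta_N^2+\gamma_N^2)$; then $t\ge t_0$ for large $N$. Take $\Gamma=\{F:\dG(F,F_0)^2>Lt\delta_N^2\}$ and $\lambda=tn/2$. Jensen's inequality and \eqref{eq:tail} give
\[
E_0\,\widehat\nu(\Gamma)\le\frac{2L(N\gamma_N^2+\log3)}{M_N(N\gamma_N^2+n)}\to0 .
\]
The second claim follows from Condition \ref{c:stab} and the first claim, applied with $(M_N/(c_{\rm s}M^q)^2)^{1/\eta}$ in place of $M_N$. \qed

\subsection{Proof of Theorem \ref{thm:rt}}
Let $\xi^0_{\ell i}=2^{\ell\beta}(F_0,\Psi_{\ell i})$ for $\ell\le j$. We have $F_0=\chi F_0$, and multiplication by $\chi$ is bounded from $H^{-k}(\mathbb R^d)$ to $V$. So the wavelet characterization of Sobolev norms \cite[Section 4.3]{GN} gives, uniformly in $j$,
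\[
\|\Lambda_j\xi\|_\cR\le C|\xi|,\qquad|\xi^0|\le C,\qquad\|F_0-\Lambda_j\xi^0\|_V\le C2^{-j(\beta+k)}.
\]
Let $n=N\delta_N^2$, fix $t\ge1$, and let $N$ be large. Choose the least $j\ge1$ with $2^{jd}\log2^{jd}\ge tn$. Then $2^j\ge N^{1/(2\beta+2k+d)}$, $n_j\le C_tn/\log N$ and $P(J=j)\ge e^{-C_tn}$, where $C_t$ may depend on $t$.

For $|\xi|^2\le tn$, let $B=\Lambda_j(\xi+[-\epsilon,\epsilon]^{n_j})$ with $\epsilon=N^{-l-2}$. Since $tn$ and $n_j$ are at most $N^2$, the points of $B$ have $\cR$-norm at most $CN$ and lie within $CN^{-l-1}$ of $\Lambda_j\xi$ in $\cR$. Hence $\dG(\Lambda_j\xi,\cdot)\le C/N$ on $B$. Moreover,
\[
\Pi(B)\ge P(J=j)\big(2\epsilon/\sqrt{2\pi}\big)^{n_j}e^{-(|\xi|+1)^2/2}\ge e^{-C_tn}.
\]
So every point of $S=\{\Lambda_j\xi:|\xi|^2\le tn\}$ is $C_tn$-charged. The case $t=1$, $\xi=\xi^0$ shows that $F_0$ is $C_0n$-charged, since $\dG(F_0,\Lambda_j\xi^0)\le C\delta_N$. Finally, by the exponential Markov inequality for $|\xi|^2$,
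\[
\Pi(S^c)\le P(J>j)+2^{n_j/2}e^{-tn/4}\le e^{-c_1tn}+e^{-tn/5}.
\]
Choosing first $t$ and then $m$ large, Proposition \ref{prop:holder} gives $E_0\Pi(\dG(F,F_0)>m\delta_N\mid D_N)\le2e^{-(r+1)n}$. Markov's inequality and Condition \ref{c:stab} finish the proof. \qed

\appendix
\section{Posterior mass outside a fixed ball}\label{app}

This appendix is not used in the proofs above. It shows that $\Pi_{N,M}$ cannot be replaced by $\Pi_N$ in \eqref{eq:par2} for any solution of (P1)--(P5). The statement is not vacuous: for $\beta>d/2$, the map $\cG(F)=\arctan\circ F$ satisfies both conditions with $k=l=0$, $\eta=1$ and $F_0=0$.

\begin{proposition}\label{prop:false}
Let Condition \ref{c:reg} hold, and let $(b,h)$ be admissible with strict first inequality in \eqref{eq:adm}. Then, for all fixed $M,r>0$,
\[
P_0\big(\Pi_N(B_\cR(M)\mid D_N)\le1-e^{-rN\delta_N^2}\big)\to1 .
\]
\end{proposition}

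\begin{proof}
Admissibility gives $h<\frac12$. Set
\[
T=N^{(1/2-h)/(\alpha+k)},\qquad n_*=NT^{-2(\beta+k)}=N^{2h}T^{2(\alpha-\beta)}.
\]
The strict inequality says that $T^{-\beta-k}=o(\delta_N)$, that is, $n_*=o(N\delta_N^2)$. Since $n_*\ge T^d$, we also have
\[
N^{-h}n_*^{1/2-s}=T^{\alpha-\beta}n_*^{-s}\le T^{-\beta-k}.
\]
Let $\psi$ be the positive multiple of $\phi_{\lceil T^d\rceil}$ with $\|\psi\|_\cR=M+\|F_0\|_\cR+1$. By \eqref{eq:spec}, $\|\psi\|_\cH\le CT^{\alpha-\beta}$ and $\|\psi\|_V\le CT^{-\beta-k}$. As in Step 1 of Section \ref{sec:proof}, $F_0$ is then $Cn_*$-charged by
\[
B=F_T+\psi+N^{-h}K_{\lceil n_*\rceil}.
\]
For large $N$, this set is disjoint from $B_\cR(M)$. By \eqref{eq:lower}, its posterior mass exceeds $e^{-ACn_*}\ge e^{-rN\delta_N^2}$ with probability tending to one.
\end{proof}

\end{document}
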